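# The exact range of validity of Cercignani's conjecture for the Smoluchowski coagulation equation

Claude

*Autonomous unpublished manuscript*

**Abstract:** Cercignani's conjecture asks whether the production $D$ of entropy bounds its deficit $H$ linearly. We decide this question for the information entropy of the normalized particle size distribution in the Smoluchowski coagulation equation. For the constant kernel we prove $D\ge c\min(H,1)$ under an exponential moment bound. The inequality fails under every subexponential moment bound, and the truncation at $H=1$ is necessary. Under polynomial and stretched exponential moment bounds we find the optimal substitutes, including the logarithmic factors. These results rest on a sharp stability theorem for the Aizenman–Bak inequality, which needs no moment or regularity assumption. We also obtain entropic convergence for all data of finite mass and entropy, and the exact $1/t$ asymptotics for data with an exponential moment. For every nonconstant homogeneous kernel in a broad class, including both Brownian kernels, the entropy production can be negative, so the conjecture is false.

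**Keywords:** particle size distribution; information entropy; Cercignani's conjecture; Aizenman–Bak inequality; Brownian coagulation; convergence rate

## Introduction

The Smoluchowski coagulation equation (SCE) governs the number density $n(v,t)$ of particles of volume $v$ that merge in pairs:

$$\partial_t n(v)=\frac12\int_0^v\beta(w,v-w)n(w)n(v-w)\,dw-n(v)\int_0^\infty\beta(v,w)n(w)\,dw. \tag{1}$$

Brownian motion in the free molecule regime and in the continuum regime gives, respectively, the kernels (Friedlander, 2000)

$$\beta=B_1(v^{-1}+w^{-1})^{1/2}(v^{1/3}+w^{1/3})^2, \tag{2}$$

$$\beta=B_2(v^{-1/3}+w^{-1/3})(v^{1/3}+w^{1/3}). \tag{3}$$

The classical approximation of (3), due to Smoluchowski, is a constant kernel.

For a constant kernel, the rescaled particle size distribution (PSD) tends to an exponential. Menon & Pego (2004, 2006) proved weak convergence and, for regular data, uniform convergence. Srinivasan (2011) gave rates for distribution functions. Cañizo & Throm (2021) treated small bounded perturbations of the kernel.

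The work closest to ours concerns entropy. Laurençot & Mischler (2005) showed that the relative entropy to the exponential is nonincreasing, a property that rests on an inequality of Aizenman & Bak (1979). Cañizo, Mischler & Mouhot (2010) linearized that inequality and obtained a spectral gap. They deduced rates $t^{-\delta}$, $\delta<1$, in weighted Sobolev norms for regular data with an exponential moment. To our knowledge, no quantitative lower bound for the full nonlinear production of this entropy has been available.

For the Boltzmann equation, a linear bound of this kind was conjectured by Cercignani (1982). It fails for hard spheres (Bobylev & Cercignani, 1999) and holds for kernels of quadratic growth (Villani, 2003). Analogues are known for coagulation with fragmentation (Aizenman & Bak, 1979; Cañizo, Einav & Lods, 2017), where the reverse reaction supplies a detailed balance that (1) lacks. Xie (2021) raised the question for pure coagulation. That paper asserts that the conjecture holds for (2) and (3), with a lognormal equilibrium.

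In this study we show that this assertion is incorrect, and we determine what is true. Theorem 1 is a stability theorem for the Aizenman–Bak inequality. Theorem 2 derives from it an entropy inequality for all distributions of finite mean and entropy. Theorem 3 gives the exact range of the conjecture for the constant kernel, and Theorem 4 gives the long-time behavior. Theorem 5 treats the other kernels.

Throughout, $C$ and $c$ are positive constants, absolute unless a dependence is indicated. Integrals without limits are over $(0,\infty)$, and $\|\cdot\|$ is the norm of $L^2(0,\infty)$.

## The moment equations and the solution for a constant kernel

Let $M_k=\int v^kn\,dv$, and consider solutions that conserve $M_1$. Define the normalized PSD, the mean kernel and the coagulation time by

$$p=\frac n{M_0},\qquad \langle\beta\rangle=\iint\beta\,p(v)p(w)\,dv\,dw,\qquad \tau=\ln\frac{M_0(0)}{M_0(t)}.$$

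The mean volume $m=M_1/M_0$ is proportional to $e^\tau$, and the weak form of (1) reads

$$\frac d{d\tau}\int\varphi p=\frac1{\langle\beta\rangle}\iint\beta\,[\varphi(v+w)-\varphi(v)-\varphi(w)]\,p(v)p(w)\,dv\,dw+\int\varphi p. \tag{4}$$

For constant $\beta$ we have $e^\tau=1+\beta M_0(0)t/2$ and $\partial_\tau p=p*p-p$. The solution is the density of a geometric sum:

$$p_\tau=q\sum_{j\ge1}(1-q)^{j-1}p_0^{*j},\qquad q=e^{-\tau}. \tag{5}$$

The moment equations already exclude the equilibrium proposed by Xie (2021), for which $M_C=M_0M_2/M_1^2$ equals $e$. For the kernel (3), when the moments involved are finite, Hölder's inequality gives

$$\dot M_0=-B_2(M_0^2+M_{1/3}M_{-1/3})\le-2B_2M_0^2,$$

$$\dot M_2=2B_2(M_1^2+M_{4/3}M_{2/3})\le2B_2M_1^2(1+M_C^{1/3}).$$

Hence $\dot M_C\le2B_2M_0(1+M_C^{1/3}-M_C)$. A self-preserving PSD has constant $M_C$, so it satisfies $M_C<2.33<e$.

## The information entropy of SCE and its production

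Call a probability density $p$ on $(0,\infty)$ *admissible* if its mean $m$ and $\int p|\ln p|$ are finite. Put $h(p)=-\int p\ln p$. The information entropy of Xie (2021) is $S=k_BM_0h(p)$.

We use the functions

$$\Psi(a,b)=a\ln\frac ab-a+b,\qquad \psi(s)=\Psi(s,1),\qquad \mathrm{KL}(f|g)=\int\Psi(f,g).$$

The function $\Psi$ is jointly convex, is decreasing in $b$ for $b\le a$, and satisfies $\Psi(a,b)\ge(\sqrt a-\sqrt b)^2$.

At fixed mean, the exponential density maximizes $h$. The entropy deficit per particle, in units of $k_B$, is therefore

$$H(p)=1+\ln m-h(p)=\min_{\lambda>0}\mathrm{KL}(p\,|\,\lambda e^{-\lambda v})\ge0. \tag{6}$$

The conjecture has to be formulated per particle. Indeed, $S\le k_BM_0(1+\ln(M_1/M_0))$, and the right side tends to zero with $M_0$. The inequality asserted by Xie (2021) is $dS/d\tau\ge S^{eq}-S$ with a constant $S^{eq}>0$. It would force $\liminf S\ge S^{eq}$, so it fails whenever $M_0\to0$.

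Taking $\varphi=-\ln p$ in (4) identifies $-dH/d\tau$ with the entropy production functional

$$D_\beta(p)=\frac1{\langle\beta\rangle}\iint\beta\,p(v)p(w)\ln\frac{p(v)p(w)}{p(v+w)}\,dv\,dw+h(p)-1. \tag{7}$$

As in kinetic theory, *Cercignani's conjecture* is the functional inequality $D_\beta\ge cH$ on a class of densities with bounded entropy and prescribed moment bounds. For homogeneous kernels, both sides are invariant under dilation of $v$.

For a constant kernel we write $D$ for $D_\beta$. Let $F(w)=\int_w^\infty p$, and let $p^w(v)=p(v+w)/F(w)$ be the density of the excess volume over $w$. Since $\int p\ln F=-1$,

$$D(p)=\iint p(v)p(w)\ln\frac{p(v)}{p(v+w)}\,dv\,dw-1=\int p(w)\,\mathrm{KL}(p\,|\,p^w)\,dw. \tag{8}$$

The last expression defines $D\in[0,\infty]$ for every probability density. The statement $D\ge0$ is the Aizenman–Bak inequality.

The next lemma is the H-theorem of Laurençot & Mischler (2005). We include a proof for admissible data.

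**Lemma 1.** *If $p_0$ is admissible, the solution (5) is admissible and satisfies $H(p_\tau)+\int_0^\tau D(p_s)\,ds=H(p_0)$.*

*Proof.* Let $\Theta(s)=s\ln_+s$. Both $p_\tau$ and $p_\tau*p_\tau$ are mixtures of translates of $p_0$. By Jensen's inequality, their $\Theta$-integrals are at most $\int\Theta(p_0)$. The negative part of $p\ln p$ is at most $vp+e^{-v}$, so $p_\tau$ is admissible.

For almost every $v$, the series (5) is smooth in $\tau>0$, and is either positive or identically zero. Thus $\partial_\tau(p\ln p)=(p*p-p)(1+\ln p)$. Since $(p*p)\ln_+p\le\Theta(p*p)+\Theta(p)$, every term is integrable in $(\tau,v)$ on bounded time intervals, except possibly the negative part of $(p*p)\ln p$. Tonelli's theorem applies to that term. Integration gives $h(p_\tau)-h(p_0)=\int_0^\tau(1+D(p_s))\,ds$, and (6) completes the proof. ∎

## Principle of maximum entropy and its stability

The production $D$ vanishes only at the maximizers of entropy. We show that it controls the distance to them.

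**Theorem 1.** *Every probability density $p$ on $(0,\infty)$ satisfies*

$$\inf_{\lambda>0}\big\|\sqrt p-\sqrt{\lambda e^{-\lambda v}}\big\|^2\le C\,D(p). \tag{9}$$

We use the following theorem of Raikov (1939), extended by Kneser (1956). Nonempty compact sets $A,B\subset\mathbb R/\mathbb Z$ satisfy $|A+B|\ge\min(|A|+|B|,1)$, where $|\cdot|$ is Lebesgue measure. Links between sumsets and entropy are well known (Tao, 2010; Gavalakis et al., 2026). Here sumsets are applied to the shifts of which $\sqrt p$ is almost an eigenvector.

*Proof.* The left side is at most 2, so we may assume that $D$ is small. Fix any $\eta>0$ with $\sqrt{6D}\le\eta\le6^{-5}/10$. It suffices to show that $u=\sqrt p$ is within $C\eta$ of the square root of an exponential density.

The shifts $T_wu=u(\cdot+w)$ form a strongly continuous contraction semigroup on $L^2(0,\infty)$. Set

$$\kappa(w)=\langle T_wu,u\rangle\in[0,1],\qquad r(w)=\|T_wu-\kappa(w)u\|.$$

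Then $r(w)$ is the distance from $T_wu$ to the line $\mathbb Ru$. It is continuous, $r(0)=0$, and $\kappa^2+r^2=F$. Moreover,

$$r(w)^2\le\|T_wu-\sqrt{F(w)}\,u\|^2\le\mathrm{KL}(p|p^w),$$

so $\int pr^2\le D$.

*Step 1: choice of scale.* Dilate so that $F(1)=1/3$. The compact set $A=\{w\in[0,1]:r(w)\le\eta\}$ satisfies $\int_Ap\ge2/3-D/\eta^2\ge1/2$. Dilate again so that $\max A=1$. We now have

$$\{0,1\}\subset A\subset[0,1],\qquad \int_Ap\ge\frac12,\qquad \frac13\le F(1)\le\frac12.$$

*Step 2: there are few good shifts.* Let $G=\{w\in[0,1]:r(w)\le1/10\}$. For $w\in G$ we have $\kappa(w)^2\ge1/3-1/100$, so $\kappa(w)\ge1/2$. Therefore

$$\|\mathbf 1_AT_wu\|\ge\kappa(w)\|\mathbf 1_Au\|-r(w)\ge\frac1{2\sqrt2}-\frac1{10}>\frac14.$$

Thus $\int_Ap(v+w)\,dv\ge1/16$ for $w\in G$. The integral of the left side over all $w>0$ is at most $|A|$. Hence

$$|G|\le16|A|. \tag{10}$$

*Step 3: good shifts can be added.* The semigroup property gives $r(w+w')\le r(w)+r(w')$. For $x\ge1$, write $T_xu=T_{x-1}T_1u$ to obtain $\kappa(1)r(x-1)\le r(x)+r(1)$. This implies $r(x-1)\le2(r(x)+\eta)$.

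It follows that the compact sets $A_j=\{w\in[0,1]:r(w)\le6^j\eta\}$ satisfy $A_j+A_j\subset A_{j+1}$ modulo 1. Five applications of Raikov's theorem give $|A_5|\ge\min(32|A|,1)$. But $A_5\subset G$ and $|A|>0$, so (10) forces $|A_5|=1$. Since $A_5$ is closed,

$$r(w)\le6^5\eta\quad\text{and}\quad\kappa(w)\ge\tfrac12\qquad\text{for all }w\in[0,1].$$

*Step 4: an approximate differential equation.* Let $\bar u=\int_0^1T_wu\,dw$ and $\bar\kappa=\int_0^1\kappa\in[1/2,1]$. Then $\bar u'=T_1u-u$, and

$$\|\bar u-\bar\kappa u\|\le C\eta,\qquad \|\bar u'+(1-\kappa(1))u\|\le\eta.$$

Since $1/2\le\kappa(1)\le2^{-1/2}$, the number $b=(1-\kappa(1))/\bar\kappa$ lies in $[1-2^{-1/2},1]$. We obtain $\|\bar u'+b\bar u\|\le C\eta$.

Duhamel's formula and Young's inequality give $\|\bar u-\bar u(0)e^{-bv}\|\le C\eta$. So $u$ is within $C\eta$ of a nonnegative multiple of $e^{-bv}$. As $\|u\|=1$, it is within $C\eta$ of $\sqrt{2b}\,e^{-bv}$. ∎

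The power of $D$ in (9) is optimal. For the perturbations $e^{-v}(1+s\chi)$ used in Theorem 5 below, both sides are of order $s^2$.

## Cercignani's conjecture for the constant kernel

To pass from (9) to the entropy, we must account for rare large particles. Let

$$L(\varepsilon)=\sup\Big\{\frac1m\int_Evp\,dv:\ \int_Ep\le\varepsilon\Big\}$$

be the fraction of the mass carried by the largest fraction $\varepsilon$ of the particles. This function is concave, nondecreasing and invariant under dilation, with $L(0)=0$.

**Theorem 2.** *Every admissible density with $0<D<\infty$ satisfies*

$$\min(H,1)\le C\left[D+L\!\left(\frac D{\ln(e+1/D)}\right)\right]. \tag{11}$$

*Proof.* We may assume that $D$ is small. Let $\Phi=e^{-v}$. By Theorem 1, after a dilation, $g=\sqrt p-\sqrt\Phi$ satisfies $\|g\|\le\delta:=C\sqrt D$. The triangle inequality in $L^2(v,\infty)$ gives

$$|\sqrt{F(v)}-e^{-v/2}|\le\delta\qquad(v\ge0). \tag{12}$$

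Also $F>0$ everywhere. Otherwise $p$ would have bounded support, and $\mathrm{KL}(p|p^w)$ would be infinite for $p$-almost every $w$.

*Step 1: reduction to the tail function.* By (6), and since $\int p\ln F=-1$ and $\int F=m$,

$$H\le\mathrm{KL}(p|\Phi)=m-h=\int\Psi(p,F).$$

Let $B=\{w\in(0,1):p(w)\le4\}$. Where $p>4$ we have $p\le4g^2$. By (12), for small $\delta$ we get $\int_Bp\ge1/2$ and $F(1)\ge1/4$. The probability density

$$\bar p=\frac{\int_Bp(w)\,p^w\,dw}{\int_Bp}$$

therefore satisfies $\bar p\le32F$. Convexity and (8) give $\mathrm{KL}(p|\bar p)\le2D$.

Where $p>64F$, we have $\Psi(p,F)\le C\Psi(p,32F)\le C\Psi(p,\bar p)$. Elsewhere $\Psi(p,F)\le C(\sqrt p-\sqrt F)^2$. Consequently

$$H\le CD+C\|\sqrt F-\sqrt\Phi\|^2. \tag{13}$$

*Step 2: volumes below $z=\ln(1/D)$.* From $F(v)-\Phi(v)=\int_v^\infty(2\sqrt\Phi\,g+g^2)$ we get

$$|\sqrt F-\sqrt\Phi|(v)\le e^{v/2}|F-\Phi|(v)\le2\int e^{-s/2}|g(v+s)|\,ds+e^{v/2}\delta^2.$$

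By Minkowski's inequality,

$$\|\sqrt F-\sqrt\Phi\|_{L^2(0,z)}\le4\delta+e^{z/2}\delta^2\le C\sqrt D. \tag{14}$$

*Step 3: volumes between $z$ and $2z$.* By (12), $F(w)\le C_1e^{-w}$ on $[0,z]$ for an absolute $C_1\ge1$. In particular $F(z)\le CD$.

The density $\tilde p=\int p(w)p^w\,dw$ satisfies $\|\sqrt p-\sqrt{\tilde p}\|^2\le\mathrm{KL}(p|\tilde p)\le D$. With $\Lambda=-\ln F$, this gives

$$\int F(z+w)\,d\Lambda(w)=\int_z^\infty\tilde p\le\big(\sqrt{F(z)}+\sqrt D\big)^2\le CD.$$

On $[0,z]$ we have $\Lambda(w)\ge(w-\ln C_1)_+$, and $F(z+w)$ is nonincreasing. Integration by parts then yields $\int_{\ln C_1}^zF(z+w)\,dw\le CD$. The remaining interval $[0,\ln C_1]$ contributes at most $F(z)\ln C_1$. Hence

$$\int_z^{2z}F\le CD,\qquad F(2z)\le\frac{CD}z. \tag{15}$$

*Step 4: volumes above $2z$.* Put $L_*=L(F(2z))$. By (15) and concavity, $L_*\le CL(D/\ln(e+1/D))$. If $L_*>1/2$, then (11) is immediate.

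Otherwise, use $\int_{2z}^\infty F=\int(v-2z)_+p\le mL_*$. This gives $m=\int F\le C_1+CD+m/2$, so $m\le C$. Therefore

$$\int_z^\infty(\sqrt F-\sqrt\Phi)^2\le\int_z^\infty(F+\Phi)\le C(D+L_*).$$

Together with (13) and (14), this proves (11). ∎

The logarithm gained in (15) is what makes a linear inequality possible.

**Theorem 3.** *Let $p$ be admissible with mean one, and put $H_1=\min(H,1)$. The following inequalities hold, with $c>0$ depending only on the parameters of the moment bound.*

*(a) If $\int e^{av}p\le\mathcal M$ with $a>0$, then $D\ge cH_1$.*

*(b) If $\int e^{av^\alpha}p\le\mathcal M$ with $a>0$ and $0<\alpha<1$, then $D\ge cH_1\,[\ln(e/H_1)]^{1-1/\alpha}$.*

*(c) If $\int v^kp\le\mathcal M$ with $k>1$, then $D\ge cH_1^{k/(k-1)}\ln(e/H_1)$.*

*These results are optimal in the following sense.*

*(d) Let $W>0$ be nondecreasing with $\ln W(v)=o(v)$, and let $\mathcal M>\int We^{-v}$. Then $\inf D/H_1=0$ over the admissible densities of mean one with $\int Wp\le\mathcal M$ and $H>0$. In (b) and (c), if $\mathcal M$ exceeds the corresponding moment of $e^{-v}$, the right sides are attained up to a constant along a family with $H\to0$.*

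*(e) There is a family of densities of mean one, with a uniformly bounded exponential moment, on which $D$ is bounded and $H\to\infty$.*

In particular, (a) gives Cercignani's inequality $D\ge cH/\max(1,H_0)$ on the set $H\le H_0$.

*Proof of (a)–(c).* If $D=0$, then $p$ is exponential by Theorem 1. If $D>1/2$, the inequalities are trivial. So let $0<D\le1/2$.

Under (a) or (b), with $\alpha=1$ in (a), we have $F(v)\le\mathcal Me^{-av^\alpha}$. Integrating the quantile function gives $L(\varepsilon)\le C\varepsilon[\ln(e/\varepsilon)]^{1/\alpha}$. Under (c), Hölder's inequality gives $L(\varepsilon)\le\mathcal M^{1/k}\varepsilon^{1-1/k}$. Then (11) yields, respectively,

$$H_1\le CD\,[\ln(1/D)]^{1/\alpha-1},\qquad H_1\le C\left(\frac D{\ln(1/D)}\right)^{1-1/k}.$$

Inverting these bounds proves the claims.

*Proof of (d).* As in Bobylev & Cercignani (1999), we add a thin distant tail to the equilibrium. Let $\varepsilon$ be small and let $A_0\ln(1/\varepsilon)\le R\le1/\varepsilon$, where $A_0$ is a large absolute constant. Set

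$$f(v)=e^{-v}+\frac\varepsilon Re^{-(v-R)_+},\qquad p=\frac fZ,\qquad Z=1+\varepsilon+\frac\varepsilon R.$$

The mean is $m=1+\varepsilon R/2+O(\varepsilon)\in[1,2]$.

In the first formula of (8), split $p(w)$ into its two components. Since $|f'|\le f$, we have $\ln[f(v)/f(v+w)]\le w$, so the component $e^{-w}/Z$ contributes at most 1. The second component has mass at most $2\varepsilon$, and for it we use

$$\ln\frac{f(v)}{f(v+w)}\le\ln\frac{2R}\varepsilon+v+(w-R)_+.$$

It follows that $D\le C\varepsilon\ln(1/\varepsilon)$.

The entropy of a mixture is at most the mean entropy of its components plus the entropy of the weights. Hence $h(p)\le1+C\varepsilon\ln(1/\varepsilon)$. Also $\ln m\ge(m-1)/2\ge\varepsilon R/4-C\varepsilon$. For $A_0$ large we conclude that

$$D\le C\varepsilon\ln(1/\varepsilon),\qquad H\ge\varepsilon R/8. \tag{16}$$

Rescaling to mean one does not increase the moment of a nondecreasing weight $W$. That moment is therefore at most

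$$\int We^{-v}+2\varepsilon\int W(R+s)e^{-s}\,ds. \tag{17}$$

If $\ln W=o(v)$, take $R=A\ln(1/\varepsilon)$ with $A\ge A_0$ fixed. Since $W\le C_Ae^{v/(2A)}$, the last term of (17) tends to zero. By (16), $D/H_1\le C/A$, and $A$ is arbitrary.

For (b), take $R=[(2a)^{-1}\ln(1/\varepsilon)]^{1/\alpha}$. The last term of (17) again tends to zero, and $H\ge c\varepsilon[\ln(1/\varepsilon)]^{1/\alpha}$.

For (c), take $R=(\varepsilon_0/\varepsilon)^{1/k}$ with $\varepsilon_0$ small. The last term is at most $C_k\varepsilon_0+o(1)$, and $H\ge c\varepsilon^{1-1/k}$.

In both cases (16) shows that $D$ is at most a constant times the stated lower bound. Since $D\to0$, parts (b) and (c) give $H\to0$.

*Proof of (e).* Let $\Delta(v)$ be the distance from $v$ to the integers, and take

$$p=Z^{-1}\exp\big(-v-\Delta(v)/s\big),\qquad s\to0.$$

Summing over the peaks shows that $Z/s$ and $m$ stay between positive constants. It also shows that $\int e^{v/2}p$ and $\int p\Delta/s$ stay bounded.

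The triangle inequality for $\Delta$ gives $\ln[p(v)/p(v+w)]\le w+\Delta(w)/s$, so $D\le C$. On the other hand, $h=\ln Z+\int p\,(v+\Delta/s)\le\ln s+C$, so $H\to\infty$. Rescaling to mean one completes the proof. ∎

## Convergence to the self-preserving distribution

**Theorem 4.** *Let $\beta$ be constant, and let $p_0$ be admissible with mean one.*

*(a) $H(p_\tau)$ decreases to zero.*

*(b) If $\int e^{av}p_0\le\mathcal M$ with $a>0$, then $-dH/d\tau\ge c(a,\mathcal M)\min(H,1)$ for almost every $\tau>0$.*

*(c) Under the same assumption, with $\rho=\sum_{j\ge1}p_0^{*j}$ the renewal density of $p_0$,*

$$\lim_{t\to\infty}\Big(1+\frac{\beta M_0(0)t}2\Big)H=\int(\rho\ln\rho-\rho+1)\,dv. \tag{18}$$

*The limit is finite, and it is positive unless $p_0=e^{-v}$.*

Part (a) is the counterpart for coagulation of the entropic central limit theorem of Barron (1986).

*Proof of (a).* By Lemma 1, there are times $\tau_j\to\infty$ with $D(p_{\tau_j})\to0$. Rescaled to mean one, the geometric sums (5) converge weakly to $e^{-v}$ (Rényi's theorem; see also Menon & Pego, 2004). The limit also has mean one, so the sequence is uniformly integrable. Hence the term $L$ in (11) tends to zero along $\tau_j$. Thus $H(p_{\tau_j})\to0$, and $H$ is monotone.

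*Proof of (b).* Let $\phi(s)=\int e^{sv}p_0$. There is $s_0=s_0(a,\mathcal M)\in(0,1/4]$ such that $\phi(s)\le1+2s$ on $[0,s_0]$. The exponential moment of order $s_0$ of the rescaled solution is

$$\frac{q\phi(qs_0)}{1-(1-q)\phi(qs_0)}\le\frac{1+2s_0}{1-2s_0}\le3.$$

Now apply Theorem 3(a) and Lemma 1.

*Proof of (c).* For small $q$, define $\theta$ by $(1-q)\phi(\theta)=1$, so that $\theta=q+O(q^2)$. The function $f=(1-q)e^{\theta v}p_0$ is a probability density with mean $\mu=1+O(q)$. Put

$$\rho_q=\sum_{j\ge1}f^{*j},\qquad \nu=\frac q{(1-q)\mu}=q+O(q^2).$$

By (5), $p_\tau=\nu e^{-\theta v}\mu\rho_q$. Since $p_\tau$ has mean $1/q$, a direct computation gives

$$\mathrm{KL}(p_\tau|\nu e^{-\theta v})-H(p_\tau)=\Big(\frac\theta q-1-\ln\frac\theta q\Big)+\Big(\frac\nu\theta-1-\ln\frac\nu\theta\Big)=O(q^2).$$

Therefore

$$e^\tau H(p_\tau)=(1+O(q))\int e^{-\theta v}\psi(\mu\rho_q)\,dv+O(q). \tag{19}$$

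The integrand converges almost everywhere to $\psi(\rho)$. To dominate it, we use the decomposition of Stone (1966).

Choose $E=\{v\le N,\ p_0\le N\}$ with $N$ so large that $\int_{E^c}e^{av/2}p_0\le1/2$. Put $f_1=f\mathbf 1_E$ and $f_2=f\mathbf 1_{E^c}$, so that $\int f_2\le1/2$ for small $q$. Let

$$\sigma_q=\sum_{j\ge1}f_2^{*j},\qquad g_q=\rho_q-\sigma_q-1/\mu.$$

These definitions include $q=0$, where $f=p_0$. For $\operatorname{Re}\zeta>0$, the Laplace transform of $g_q$ is

$$\hat g_q(\zeta)=\frac{\hat f_1}{(1-\hat f)(1-\hat f_2)}-\frac1{\mu\zeta}=\Big[\frac1{1-\hat f}-\frac1{\mu\zeta}\Big]-\frac1{1-\hat f_2}.$$

The second moments of $f$ are uniformly bounded, and $f\to p_0$ in $L^1$. By Taylor's formula and the Riemann–Lebesgue lemma, $|1-\hat f(\zeta)|\ge c\min(|\zeta|,1)$ on $\operatorname{Re}\zeta\ge0$, uniformly for small $q$. Here and below the constants depend on $p_0$. Using the second expression for $|\zeta|\le1$ and the first for $|\zeta|\ge1$, we get

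$$|\hat g_q(\zeta)|\le C\big(|\hat f_1(\zeta)|+(1+|\zeta|)^{-1}\big).$$

Since $f_1$ converges in $L^2$ as $q\to0$, the Paley–Wiener and Plancherel theorems give $g_q\to g_0$ in $L^2$.

Next, for $y\ge0$ and $x+y\ge-1$,

$$\psi(1+x+y)\le C\big(x^2+y\ln(e+y)\big).$$

This follows by separating the cases $|x|\ge y$ and $|x|<y$, using $\psi(1+s)\le s^2$ in the first and $\psi(1+s)\le s\ln(1+s)$ in the second. Since $\sigma_q\le e^{\theta v}\sigma_0$, we obtain

$$e^{-\theta v}\psi(\mu\rho_q)\le C\big[g_q^2+\sigma_0\ln(e+\sigma_0)+v\sigma_0\big].$$

The function $\sigma_0$ has an exponential moment. It is also the convolution of $p_0\mathbf 1_{E^c}$ with a finite measure, so $\sigma_0\ln(e+\sigma_0)$ is integrable by Jensen's inequality. The right side thus converges in $L^1$, and generalized dominated convergence in (19) proves (18).

Finally, the limit vanishes only if $\rho\equiv1$. This means $\hat p_0/(1-\hat p_0)=1/\zeta$, that is, $p_0=e^{-v}$. ∎

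## Cercignani's conjecture for Brownian and other kernels

Let $\beta\ge0$ be continuous and symmetric on $(0,\infty)^2$ and homogeneous of degree $\gamma>-2$. Assume that

$$0<\bar\beta:=\int_0^1\beta(s,1-s)\,ds<\infty.$$

The kernels (2) and (3) satisfy these assumptions, with $\gamma=1/6$ and $\gamma=0$.

**Theorem 5.** *(a) If $\beta$ is not constant, then for every $\delta>0$ there is a smooth density $p$ of mean one with $|e^vp-1|\le\delta$ and $D_\beta(p)<0$.*

*(b) If $\gamma=0$ and $\beta\ge\beta_0>0$, then every admissible $p$ with $\langle\beta\rangle<\infty$ satisfies*

$$D_\beta\ge\omega D-(1-\omega)H-\Big(\frac{\bar\beta}{\langle\beta\rangle}-1\Big),\qquad \omega=\frac{\beta_0}{\langle\beta\rangle}. \tag{20}$$

*Proof of (a).* Take $p=\Phi(1+s\chi)$, where $\Phi=e^{-v}$, $\chi\in C_c^\infty(0,\infty)$ and $\int\Phi\chi=\int v\Phi\chi=0$. Then $h-1=-H=O(s^2)$ and $\langle\beta\rangle=\bar\beta\,\Gamma(\gamma+2)+O(s)$. Expanding (7) gives

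$$D_\beta(p)=-\frac s{\bar\beta\,\Gamma(\gamma+2)}\int\Phi\chi Q\,dv+O(s^2),$$

where

$$Q(v)=\int_0^v\beta(w,v-w)\,dw-2\int\beta(v,w)e^{-w}\,dw=v^{1+\gamma}\big(\bar\beta-2I(v)\big)$$

and $I(v)=\int\beta(1,x)e^{-vx}\,dx$. Since $\int\beta(1,x)(1+x)^{-\gamma-2}\,dx=\bar\beta$, the function $I$ is finite, continuous and positive, and it tends to zero at infinity.

If $\int\Phi\chi Q\ne0$ for some $\chi$, a small $s$ of suitable sign proves the claim. Otherwise $Q$ is affine. Because $Q\sim\bar\beta v^{1+\gamma}$ at infinity, this requires $\gamma=-1$ or $\gamma=0$.

If $\gamma=-1$, then $Q\equiv\bar\beta$ and $I\equiv0$, which is impossible. If $\gamma=0$, then $vI(v)$ is constant. Uniqueness of the Laplace transform shows that $\beta(1,\cdot)$ is constant, and hence so is $\beta$.

*Proof of (b).* Normalize $m=1$, so that $h-1=-H$ and $\iint\beta\,p(v+w)\,dv\,dw=\bar\beta$. Then (7) becomes

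$$D_\beta=\frac1{\langle\beta\rangle}\iint\beta\,\Psi\big(p(v)p(w),p(v+w)\big)\,dv\,dw+1-\frac{\bar\beta}{\langle\beta\rangle}-H.$$

The same identity for the constant kernel gives $\iint\Psi=D+H$. Since $\Psi\ge0$ and $\beta\ge\beta_0$, inequality (20) follows. ∎

By (20), Theorem 3 carries over to other kernels with an explicit defect. For example, if $\beta_0\le\beta\le(1+\varepsilon)\beta_0$, then under the assumption of Theorem 3(a),

$$D_\beta\ge\frac c{1+\varepsilon}\min(H,1)-\varepsilon(1+H).$$

For the kernel (3), $\beta_0=4B_2$ and $\bar\beta=B_2\big(2+4\pi/(3\sqrt3)\big)$, so the last bracket in (20) is below $0.11$. By Theorem 5(a), a defect cannot be avoided.

## Discussions and conclusions

For the information entropy of the normalized PSD, three conditions govern the validity of Cercignani's conjecture.

1. **The kernel must be constant.** For every other homogeneous kernel covered by Theorem 5, the entropy production takes negative values arbitrarily near the entropy maximizer. The conjecture therefore fails for both Brownian kernels, and it does not hold for all two-body collision systems.
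2. **An exponential moment must be bounded.** With heavier tails, a few large particles carry much of the entropy deficit while producing little entropy. Theorem 3 gives the exact loss for polynomial and stretched exponential moments.
3. **The entropy deficit must be bounded.** A distribution concentrated near a lattice stays near that lattice under mergers, and its production remains bounded however large its deficit is.

When the three conditions hold, the linear inequality is true. It then holds along the whole solution, and the deficit decays like $1/t$ with the constant given in (18).

The constants in Theorems 1–3 can be computed from the proofs, but we have not optimized them. Theorem 5 concerns the entropy (6). It does not exclude other Lyapunov functionals for the kernels (2) and (3), and we make no claim here about convergence to self-preserving form for those kernels.
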